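\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frake}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SL}{\operatorname{SL}}
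\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title[Traces over Noether--Lefschetz divisors]{Traces of meromorphic functions over Noether--Lefschetz divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier and Funke showed that the CM traces of a modular function with poles at the cusps form a modular generating series of weight $3/2$. We replace the modular curve by any curve carrying a variation of Hodge structure of K3 type, and the CM points by its Noether--Lefschetz points. We compute the theta lift of an arbitrary meromorphic function on such a curve. The resulting modular forms can have poles in the upper half plane, which we determine. We also prove a converse, new even for modular curves: up to finitely many linear conditions, the polynomials in $f$ have modular traces if and only if $f$ has poles only at the cusps.
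\end{abstract}

\maketitle

\section{Introduction}

Let $J=j-744$, and write $q=e(\tau)=e^{2\pi i\tau}$ for $\tau=u+iv\in\h$. Zagier \cite{Za} found that the sums $\bt_J(D)$ of $J$ over the CM points of discriminant $-D$ give a weakly holomorphic modular form
\begin{equation}\label{zagier}
-q^{-1}+2+\sum_{D>0}\bt_J(D)q^D
\end{equation}
of weight $3/2$. Bruinier and Funke \cite[Theorem 4.5]{BF} extended this to all modular curves and all modular functions $f$ with poles at the cusps, by integrating $f$ against the Kudla--Millson theta series.

Summing $J$ over Hecke orbits leads to a different kind of answer. For $\vr\in\h$, Asai, Kaneko and Ninomiya \cite{AKN} proved that
\begin{equation}\label{akn}
1+\sum_{m>0}\Big(\sum_{\substack{ad=m\\ b \bmod d}}J\big(\tfrac{a\vr+b}{d}\big)\Big)q^m=-\frac1{2\pi i}\,\frac{J'(\tau)}{J(\tau)-J(\vr)}.
\end{equation}
This form has weight $2$, and its poles lie in $\h$ rather than at the cusp.

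Both series arise by summing a function over the points of a curve at which a family of Hodge structures acquires an extra Hodge class. Earlier work on such sums falls into two groups. On modular curves, the theorem of \cite{BF} was twisted by Alfes and Ehlen \cite{AE} and interpreted through generalized Jacobians by Bruinier and Li \cite{BL}. Alfes-Neumann and Schwagenscheidt \cite{AS} allowed poles in $\h$, for functions vanishing at the cusps. For general families, the results concern the function $f=1$, that is, the number of Noether--Lefschetz points. Complete curves are covered by \cite{KM,Bo2,MP}. Degenerating families were treated by Garc\'ia \cite{Ga}, who extended Funke's result \cite{Fu}; see also \cite{BZ,EGT}.

In this paper both the family and the function are arbitrary. Let $L$ be an even lattice of signature $(n,2)$. Let $M$ be a smooth complex curve with a non-constant polarized variation of Hodge structure of type $(1,n,1)$ on $L$. After passing to a finite cover, the points of $\bar M-M$, which we call cusps, have local monodromy $\exp N$ with $N\neq0$ nilpotent. A cusp is of \emph{type III} if $N^2\ne0$ and of \emph{type II} otherwise. At a cusp $P$ of type II, the limit Hodge structure determines an elliptic curve $E_P$.

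For a meromorphic function $f$ on $\bar M$ we form the series
\[
G(\tau,f)=\sum_{h\in L^\#/L}\ \sum_{m\gg-\infty}\bt_f(h,m)\,q^m\frake_h .
\]
Here $\bt_f(h,m)$ is the sum of $f$ over the Noether--Lefschetz divisor of index $(h,m)$, together with explicit residues at the cusps and, for classes that are Hodge classes on all of $M$, an average of $f$. Section~\ref{sec:main} contains the definitions. There we also attach to each cusp a \emph{constant term} $a_P(f)$, which lies in a space of dimension at most $n$.

\begin{theorem}\label{thm1}
Assume that $f$ is holomorphic on $M$.
\begin{enumerate}
\item[(i)] The series $G(\tau,f)$ converges for large $v$ and continues meromorphically to $\h$. After adding an explicit non-holomorphic theta series for each cusp, it transforms with weight $1+n/2$ under the Weil representation of $L$.
\item[(ii)] If all $a_P(f)$ vanish, then $G(\tau,f)$ is a meromorphic modular form.
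\item[(iii)] Every pole of $G(\tau,f)$ in $\h$ is the period of an elliptic curve isogenous to some $E_P$, by an isogeny of degree at most $-\ord_P f$. The polar parts are given by \eqref{polar}.
\end{enumerate}
\end{theorem}

The general statement, Theorem~\ref{MAIN}, also allows poles on $M$. For a modular curve, $n=1$ and all cusps are of type III, and we recover \cite[Theorem 4.5]{BF}. The identity \eqref{akn} is the simplest case of type II. For a pencil of quartic surfaces, Theorem~\ref{thm1} concerns sums over the fibres containing a line, a conic, and so on, and the weight is $21/2$.

Our second result shows that the hypotheses on the poles cannot be weakened. We say that a property holds for \emph{almost all} $p\in\C[x]$ if it holds on a subspace of finite codimension.

\begin{theorem}\label{thm2}
Let $f$ be any meromorphic function on $\bar M$.
\begin{enumerate}
\item[(i)] The formal series $G(\tau,p(f))$ is a meromorphic modular form of weight $1+n/2$ for almost all $p$ if and only if all poles of $f$ are cusps.
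\item[(ii)] It is a weakly holomorphic modular form of that weight for almost all $p$ if and only if all poles of $f$ are cusps of type III.
\end{enumerate}
\end{theorem}

The corresponding assertion for $G(\tau,f)$ alone is false. If the variation is pulled back along a double cover and $f$ is odd, then all traces of $f$ vanish, wherever its poles are. We do not classify such exceptions.

Theorem~\ref{thm2} makes no arithmetic assumption on the poles. Noether--Lefschetz points may therefore approach a pole extremely fast, and the traces need not be small. We show that in this case the traces have jumps, which the coefficients of a modular form cannot have.

The proof of Theorem~\ref{MAIN} follows the plan of \cite{BF}: we apply Stokes' theorem to Kudla's Green function \cite{Ku1}. For $n>1$, however, the theta kernel does not in general decay fast enough to absorb a pole, and the integral exists only as a principal value. We need the kernel to all orders in the local parameter, whereas the leading order suffices in \cite{Ga}. We obtain this by partial Poisson summation, as in \cite[\S5]{Bo1}. Related expansions of Green functions occur in \cite{BK,Ho}. Our terms at the cusps are logarithmic derivatives of factors in the product expansions of Borcherds \cite{Bo1} and Kudla \cite{Ku2}; on modular curves this connection is used in \cite{Za,BL}.

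\section{Preliminaries}

Let $n\geq1$, $V=L\otimes\Q$ and $Q(X)=\frac12(X,X)$. We write $L^\#$ for the dual lattice, put $L_{h,m}=\{X\in L+h;\ Q(X)=m\}$, and fix a norm $\|\cdot\|$ on $V(\R)$. Let $D$ be a component of
\[
\{[Z]\in\mathbb P(V(\C));\ (Z,Z)=0,\ (Z,\bar Z)<0\}.
\]
For $z=[Z]\in D$ we set
\[
R(X,z)=\frac{2|(X,Z)|^2}{|(Z,\bar Z)|},\qquad \Omega=-dd^c\log|(Z,\bar Z)|,
\]
where $dd^c=\frac1{2\pi i}\bar\partial\partial$. The majorant $(X,X)_z=(X,X)+2R(X,z)$ is positive definite.

Let $M$ be the complement of a finite, possibly empty, set of cusps in a compact connected Riemann surface $\bar M$. Our variation consists of a homomorphism $\pi_1(M)\to\operatorname O(L)$ and a non-constant equivariant holomorphic map $z$ from the universal cover of $M$ to $D$. We assume that $\pi_1(M)$ acts trivially on $L^\#/L$, and that the monodromy at every cusp is unipotent and non-trivial. This can always be achieved by passing to a finite cover and filling in the points with trivial monodromy \cite[(4.5), (4.11)]{Sch}. Traces on the original curve are those on the cover divided by its degree.

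We call $X\in L^\#$ \emph{flat} if $(X,Z)$ vanishes identically along the period map. The flat vectors form a positive definite lattice. Let $r(h,m)$ be the number of them in $L_{h,m}$.

For each $P\in\bar M$ we fix a local parameter $t=e(\zeta)$, $\zeta=x+iy$. At a cusp, the nilpotent orbit theorem gives $Z=\exp(\zeta N)Z_0(t)$ with $Z_0$ holomorphic at $t=0$. The limit mixed Hodge structure leads to the following two normal forms; see \cite{Sch} and \cite[\S2]{Ga}. In both, $U\subset V$ is isotropic, $U_\Z=U\cap L$, and $\ell\in U_\Z$ is primitive. We normalize $(Z,\ell)=1$ and put $Y=\im Z$ and $|Y|^2=-(Y,Y)$. Then $R(X,z)=|(X,Z)|^2/|Y|^2$.

\smallskip
\emph{Type III.} Here $U_\Z=\Z\ell$ and $NX=(X,\ell)\nu-(X,\nu)\ell$, where $\nu\in\ell^\perp$ is rational and $|\nu|^2=-(\nu,\nu)>0$. We have $(X,\nu)\in\Z$ for $X\in L^\#\cap\ell^\perp$. In the Lorentzian space $\ell^\perp/\ell$,
\begin{equation}\label{III}
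Y=y\nu+\im Z_0(t).
\end{equation}

\emph{Type II.} Here $U_\Z=\Z\ell+\Z\ell'$ and $NX=\kappa\big((X,\ell')\ell-(X,\ell)\ell'\big)$ with $\kappa\in\Z_{>0}$. The function $\vr=(Z,\ell')$ is holomorphic at $t=0$, with $\vr(0)\in\h$, and $E_P=\C/(\Z+\vr(0)\Z)$. With $\vr_2=\im\vr$ we have
\begin{equation}\label{II}
|Y|^2=2\kappa\vr_2y-\tfrac12(Z_0,\bar Z_0).
\end{equation}
For $X\in U^\perp$, the function $(X,Z)$ is holomorphic at $t=0$.

\smallskip
In either case we put $K_P=(L^\#\cap U^\perp)/U_\Z$, and we let $K_{P,h,m}$ be the set of classes lying in $L_{h,m}$.

For a $1$-form $\alpha$ on a punctured neighbourhood of $P$ we define
\[
\Res_P\alpha=\lim_{\eps\to0}\frac1{2\pi i}\oint_{|t|=\eps}\alpha,
\]
if the limit exists. To evaluate such limits we treat $t$ and $y$ as independent variables. We write $\Phi=O^*(\phi(y))$ if $\Phi(t,y)$ is smooth in $t$ and each of its derivatives in $t,\bar t$, including $\Phi$ itself, is $O(\phi(y))$ on $|t|\le e^{-2\pi y}$.

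\begin{lemma}\label{circle}
If $f$ is meromorphic at $P$ and $\Phi=O^*(\phi(y))$, then
\[
\int_0^1f(t)\Phi(t,y)\,dx=O(\phi(y)),\qquad t=e(x+iy).
\]
\end{lemma}

\begin{proof}
Write $f=t^{-k}f_0$ with $f_0$ holomorphic and $k\ge0$, and expand $f_0\Phi$ at $t=0$. For $a+b<k$, the integral of $t^{a-k}\bar t^{\,b}$ vanishes. The Taylor remainder is $O(|t|^k\phi(y))$.
\end{proof}

The same expansion shows that, for $\Phi$ smooth at $P$, the residue $\Res_P(f\Phi\,dt)$ is the ordinary residue obtained by setting $\bar t=0$ in the Taylor series of $\Phi$. It is therefore independent of the parameter.

\section{A Schwartz function of weight $1+n/2$}

We collect some results of Kudla and Millson \cite{KM} and of Kudla \cite{Ku1}; see also \cite[\S4]{BF1}. Let $E_1(x)=\int_1^\infty e^{-xr}\frac{dr}r$ and $\xi(X,z)=E_1(2\pi R(X,z))$. Where $R\ne0$ we have $\partial\xi=-e^{-2\pi R}\,\partial\log R$ and
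\[
dd^c\xi(X,z)=\varphi^0(X,z):=\Big(i\,\frac{\partial R\wedge\bar\partial R}{R}-\Omega\Big)e^{-2\pi R}.
\]
The expression in parentheses extends smoothly to $D$ and is a polynomial of degree two in $X$. If $X$ is flat, $\varphi^0(X,z)$ pulls back to $-\Omega$.

Write $\frake_X$ for the basis vector of $\C[L^\#/L]$ belonging to $X+L$. The series
\begin{align*}
\Theta(\tau,z)&=\sum_{X\in L^\#}\varphi^0(\sqrt vX,z)\,q^{Q(X)}\frake_X,\\
\theta(\tau,z)&=v\sum_{X\in L^\#}e^{-2\pi vR(X,z)}q^{Q(X)}\frake_X
\end{align*}
transform under $\Mp_2(\Z)$ with the Weil representation $\rho_L$ and weights $1+n/2$ and $n/2-1$, respectively. Their pullbacks descend to $M$. With $\calL=-2iv^2\partial/\partial\bar\tau$, they are related by
\begin{equation}\label{lower}
\calL\Theta=-dd^c\theta .
\end{equation}
Let $\Xi_{h,m}$ be the sum of $\xi(\sqrt vX,z)$ over all $X\in L_{h,m}$ that are not flat. This is a function on $M$ with isolated logarithmic singularities. Away from them, the coefficient of $q^m\frake_h$ in $\Theta$ is
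\begin{equation}\label{green}
dd^c\,\Xi_{h,m}-r(h,m)\Omega .
\end{equation}

\section{The Theta Integral}\label{sec:main}

Let $f$ be meromorphic on $\bar M$, and let $k_P\geq 0$ be its pole order at $P$. We obtain $M_\eps$ from $\bar M$ by removing the discs $|t|<\eps$ around all cusps and poles. We put
\[
I_\eps(\tau)=\int_{M_\eps}f\,\Theta(\tau,z),\qquad I(\tau,f)=\lim_{\eps\to0}I_\eps(\tau),
\]
and define $\int^{reg}_Mf\Omega$ by the same limit. To every $P\in\bar M$ we attach a local trace $\bt_{f,P}(h,m)$ and a non-holomorphic term $c_P(h,m,v)$.

\begin{definition}(Points of $M$) For $P\in M$ we set
\begin{align*}
\bt_{f,P}(h,m)&=\sum_{\substack{X\in L_{h,m}\text{ not flat}\\ (X,Z(P))=0}}\Res_P\big(f\,\partial\log R(X,z)\big),\\
c_P(h,m,v)&=\sum_{\substack{X\in L_{h,m}\\ (X,Z(P))\ne0}}\Res_P\big(f\,e^{-2\pi vR(X,z)}\,\partial\log R(X,z)\big).
\end{align*}
If $f$ is holomorphic at $P$, then $c_P=0$, and $\bt_{f,P}$ is $f(P)$ times the multiplicity $\sum_X\ord_P(X,Z)$ of $P$ in the Noether--Lefschetz divisor.
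\end{definition}

At a cusp, $c_P(h,m,v)$ will be the coefficient of $q^m\frake_h$ in a series $I_P^-(\tau)$, which converges and is smooth on all of $\h$.

\begin{definition}(Cusps of type III) For $X\in K_P$ let $\sigma_X=\sgn(X,\nu)$. Put $\Psi_X=1-e(\sigma_X(X,Z))$ if $\sigma_X\ne0$, and $\Psi_X=2\sin\pi(X,Z)$ if $\sigma_X=0$. These functions are holomorphic at $t=0$. Omitting those that vanish identically, we set
\[
\bt_{f,P}(h,m)=\sum_{X\in K_{P,h,m}}\Res_P(f\,d\log\Psi_X).
\]
The constant term is $a=a_P(f)=2\pi i\Res_P(f\,dZ)\in(\ell^\perp/\ell)\otimes\C$. With $x_X=\sqrt{2\pi v}\,(X,\nu)/|\nu|$ we put
\[
I_P^-(\tau)=\sum_{X\in K_P}\Big(\frac{(X,a)}2\big(\erf(x_X)-\sigma_X\big)-\frac{(\nu,a)\,e^{-x_X^2}}{2\pi\sqrt{2v}\,|\nu|}\Big)q^{Q(X)}\frake_X .
\]
\end{definition}

Only classes with $|(X,\nu)|\le k_P$ contribute to this trace. It is therefore a finite sum, and it vanishes for $m<-k_P^2/(2|\nu|^2)$.

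\begin{definition}(Cusps of type II) Let $\vartheta_1$ be the odd Jacobi theta function, with zeros at $\Z+\vr\Z$, and let
\[
\calN(w,\vr)=-\log\Big|\frac{\vartheta_1(w,\vr)}{\eta(\vr)}\Big|^2+\frac{2\pi(\im w)^2}{\vr_2}.
\]
For $X\in K_P$ put $\calN_X=\calN((X,Z),\vr)$. If the class $X$ contains a flat vector, put $\calN_X=-\log(\vr_2|\eta(\vr)|^4)$ instead. We set
\begin{gather*}
\bt_{f,P}(h,m)=-\sum_{X\in K_{P,h,m}}\Res_P(f\,\partial\calN_X),\\
a_P(f)=-\Res_P\Big(f\,\partial\frac{|Y|^2}{2\vr_2}\Big),\qquad I^-_P(\tau)=\frac{a_P(f)}v\sum_{X\in K_P}q^{Q(X)}\frake_X .
\end{gather*}
\end{definition}

Here $K_{P,h,m}$ is finite, and it is empty for $m<0$. The \emph{trace} of $f$ is
\begin{equation}\label{trace}
\bt_f(h,m)=\sum_{P\in\bar M}\bt_{f,P}(h,m)-r(h,m)\int_M^{reg}f\,\Omega .
\end{equation}

To describe the poles in $\h$, let $P$ be of type II. For $X\in L^\#/U_\Z$ and $\mu\in\Z^2$ we put
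\[
A=(X,\ell')-\vr(X,\ell),\quad B=\mu_2-\vr\mu_1,\quad \delta=(X,\ell')\mu_1-(X,\ell)\mu_2 .
\]
Then $\im(A\bar B)=\delta\vr_2$. If $\delta>0$, the function $\tau_1(t)=-B/A$ is the image of $\vr(t)$ under an integral matrix of determinant $\delta$. Let $\Sigma_f$ be the set of all points $\tau_1(0)$ with $0<\kappa\delta\le k_P$, for all $P$ of type II. It is a finite union of $\SL_2(\Z)$-orbits in $\h$.

\begin{theorem}\label{MAIN}
Let $f$ be a meromorphic function on $\bar M$.
\begin{enumerate}
\item[(i)] The limit $I(\tau,f)$ exists and is smooth on $\h-\Sigma_f$. It transforms with weight $1+n/2$ and representation $\rho_L$.
\item[(ii)] For large $v$,
\[
I(\tau,f)=\sum_{h,m}\Big(\bt_f(h,m)+\sum_{P\in\bar M}c_P(h,m,v)\Big)q^m\frake_h .
\]
If $f$ is holomorphic at the cusps of type II, this holds for all $v>0$.
\item[(iii)] Near $\tau_0\in\Sigma_f$, the function $I(\tau,f)$ differs by a smooth function from
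\begin{equation}\label{polar}
\frac1{2\pi i}\sum_{P,X,\mu}\Res_P\Big(\frac{e\big(\tau_1Q(X)-\delta(X,Z)/A\big)}{\delta\,(\tau-\tau_1)}\,df\Big)\frake_X .
\end{equation}
The sum runs over all $P$ of type II and all $X,\mu$ with $0<\kappa\delta\le k_P$ and $\tau_1(0)=\tau_0$.
\end{enumerate}
\end{theorem}

We have $(X,Z)=(X,Z_0)-\kappa\zeta A$, so the numerator in \eqref{polar} is $t^{\kappa\delta}$ times a holomorphic unit. Hence \eqref{polar} is a polynomial in $(\tau-\tau_0)^{-1}$.

We deduce the theorem from three propositions, which are proved in the next section.

\begin{proposition}\label{prop1}
The integral $\int^{reg}_Mf\Omega$ exists. As $\eps\to0$, both $I_\eps$ and $\calL I_\eps$ converge locally uniformly on $\h-\Sigma_f$. The limit of $\calL I_\eps$ is
\[
S(\tau)=\sum_{P\in\bar M-M}\calL I_P^-(\tau)+\sum_{P\in M}\Res_P(f\,\partial\theta),
\]
which is smooth on all of $\h$.
\end{proposition}

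\begin{proposition}\label{prop2}
Let $\Delta$ be a small closed disc centred at $\tau_0\in\Sigma_f$, and let $I^-$ be smooth near $\Delta$ with $\calL I^-=S$. For $F$ holomorphic near $\Delta$,
\[
\oint_{\partial\Delta}F\cdot(I-I^-)\,d\tau=\sum_{P,X,\mu}\frac1\delta\Res_P\Big(F(\tau_1)\,e\big(\tau_1Q(X)-\delta(X,Z)/A\big)df\Big)\frake_X,
\]
with the range of summation of \eqref{polar}.
\end{proposition}

\begin{proposition}\label{prop3}
Let $P\in\bar M$, and let $v$ be as in Theorem~\ref{MAIN}(ii). Then $\Xi_{h,m}$ is smooth on a punctured neighbourhood of $P$, and
\[
-\Res_P(f\,\partial\Xi_{h,m})=\bt_{f,P}(h,m)+c_P(h,m,v).
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{MAIN} and \ref{thm1}]
Each $I_\eps$ has the stated transformation law, and so does the limit. Locally on $\h$ we can solve $\calL I^-=S$ with $I^-$ smooth. By Proposition~\ref{prop1} and Weyl's lemma, $I-I^-$ is holomorphic outside $\Sigma_f$. This proves (i). Taking $F=(\tau-\tau_0)^j$, $j\ge0$, in Proposition~\ref{prop2} identifies the principal part of $I-I^-$, which gives (iii).

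By Proposition~\ref{prop3}, $\Xi_{h,m}$ has only finitely many singularities. By \eqref{green} and Stokes' theorem, the coefficient of $q^m\frake_h$ in $I(\tau,f)$ is
\[
-\sum_{P\in\bar M}\Res_P(f\,\partial\Xi_{h,m})-r(h,m)\int^{reg}_Mf\,\Omega .
\]
This gives (ii).

If $f$ is holomorphic on $M$, we can take $I^-=\sum_PI_P^-$ on all of $\h$. Then $I-I^-$ is meromorphic on $\h$ with Fourier expansion $G(\tau,f)$. Theorem~\ref{thm1} follows.
\end{proof}

\section{Boundary Integrals}

We first compute the sums of $\xi$ over the cosets of $U_\Z$, by Ewald's method. For $b\in\R$ and $s>0$ let
\[
g(b,s)=2se^{-\pi b^2/s^2}+2\pi b\erf(\sqrt\pi\, b/s).
\]
This function is homogeneous of degree one, and
\begin{equation}\label{dg}
dg=2\pi\erf(\sqrt\pi\,b/s)\,db+2e^{-\pi b^2/s^2}ds .
\end{equation}

\begin{lemma}\label{ewald}
Let $b=\im w$. If $w$ is not in the lattice of summation, then
\begin{multline}\label{ew1}
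\sum_{j\in\Z}E_1\Big(\frac{\pi|w+j|^2}{s^2}\Big)=g(b,s)-\log|2\sin\pi w|^2\\
-\sum_{\mu\ne0}e(\mu\re w)\,s\int_0^1e^{-\pi rb^2/s^2-\pi\mu^2s^2/r}\frac{dr}{r^{3/2}},
\end{multline}
\begin{multline}\label{ew2}
\sum_{j\in\Z+\vr\Z}E_1\Big(\frac{\pi|w+j|^2}{s^2}\Big)=\frac{s^2}{\vr_2}+\calN(w,\vr)\\
-\sum_{0\ne B\in\Z+\vr\Z}e\Big(\frac{\im(w\bar B)}{\vr_2}\Big)\frac{\vr_2\,e^{-\pi s^2|B|^2/\vr_2^2}}{\pi|B|^2}.
\end{multline}
If $w=0$ and the term $j=0$ is omitted, the same holds up to additive constants, with $-\log s^2$ in place of $-\log|2\sin\pi w|^2$, and $-\log(s^2|\eta(\vr)|^4)$ in place of $\calN(w,\vr)$.
\end{lemma}

\begin{proof}
Insert the integral defining $E_1$ and apply Poisson summation. In \eqref{ew1}, frequency $\mu$ has the coefficient
\[
s\int_1^\infty e^{-\pi rb^2/s^2-\pi\mu^2s^2/r}r^{-3/2}dr.
\]
For $\mu=0$ this is $g(b,s)-2\pi|b|$. For $\mu\ne0$, the same expression with the integral taken over $(0,\infty)$ equals $e^{-2\pi|\mu b|}/|\mu|$. These are the Fourier coefficients of $2\pi|b|-\log|2\sin\pi w|^2$.

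In \eqref{ew2}, the constant coefficient is $s^2/\vr_2$, and the others are
\[
\frac{\vr_2}{\pi|B|^2}\big(1-e^{-\pi s^2|B|^2/\vr_2^2}\big).
\]
By Kronecker's second limit formula, $\calN$ has mean zero and Fourier coefficients $\vr_2/(\pi|B|^2)$. The last assertion follows by letting $w\to0$.
\end{proof}

At a cusp we use the lemma with $w=(X,Z)$ and $s=|Y|/\sqrt{2v}$. In type III we write $g_X(Y)=g((X,Y),s)$. If $\Phi$ is smooth and homogeneous of degree one near the ray through $\nu$, then its differential satisfies $\Phi'(Y)=\Phi'(\nu)+O^*(1/y)$ by \eqref{III}. Since $\partial\Phi(Y)=\frac1{2i}\Phi'(Y)[dZ]$, Lemma~\ref{circle} gives
\begin{equation}\label{homog}
\Res_P\big(f\,\partial\Phi(Y)\big)=-\frac1{4\pi}\Phi'(\nu)[a_P(f)].
\end{equation}

We also need some rough bounds. On the strip $0\le x\le1$, the quantities $Z$, $dZ/d\zeta$ and $|Y|^{\pm1}$ are bounded by powers of $y$. The same then holds for the coefficients of the polynomial in $\varphi^0$, and for $((X,X)_z/\|X\|^2)^{\pm1}$. Moreover $(X,j)^2\le(X,X)_z(j,j)_z$, and $(j,j)_z\ll|Y|^{-2}$ for fixed $j\in U_\Z$. Thus for $X\in L^\#-U^\perp$,
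\begin{equation}\label{far}
(X,X)_z\gg y^2\quad\text{(type III)},\qquad (X,X)_z\gg y\quad\text{(type II)}.
\end{equation}

A function near $P$ will be called \emph{negligible} if it is a finite sum of terms $t^jO^*(e^{-cy})$, with $j\in\Z$ and $c>0$, and of a term $O(|t|^{k_P+1/2})$. A form is negligible if its coefficient with respect to $d\zeta$, or $d\zeta\wedge d\bar\zeta$, is. By Lemma~\ref{circle}, the integral over $x$ of $f$ times a negligible function decays exponentially in $y$.

At a cusp $P$, we obtain $\Theta^P$ and $\theta^P$ from $\Theta$ and $\theta$ as follows. Discard all $X\notin U^\perp$, and replace the sum over each coset $X+U_\Z$ by the integral over $X+U(\R)$, with $U_\Z$ of covolume one.

\begin{lemma}\label{kernel}
The forms $\Theta-\Theta^P$ and $\partial(\theta-\theta^P)$ are negligible, locally uniformly for $\tau\in\h-\Sigma_f$.
\end{lemma}

\begin{proof}
In type III, the terms with $X\notin U^\perp$ sum to $O(e^{-cy^2})$ by \eqref{far}. Apply Poisson summation to the remaining cosets. Up to polynomial factors, frequency $\mu\ne0$ is bounded by
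\[
e^{-\pi\mu^2s^2}\exp\Big(-\pi v\big((X,X)+2(X,Y)^2/|Y|^2\big)\Big).
\]
The quadratic form here is uniformly positive definite on $\ell^\perp/\ell$, because $Y/y\to\nu$. So these terms also sum to $O(e^{-cy^2})$.

In type II we apply Poisson summation to every coset $X+U_\Z$ in $L^\#$. The map $j\mapsto(j,Z)$ identifies $U(\R)$ with $\C$ and $U_\Z$ with $\Z+\vr\Z$. It turns the linear forms $(X,\cdot)$ and $\mu$ into $\im(\,\cdot\,\bar A)/\vr_2$ and $\im(\,\cdot\,\bar B)/\vr_2$. The Fourier transform of the Gaussian yields
\begin{equation}\label{poisson}
\theta=\sum_{X\in L^\#/U_\Z}\sum_{\mu\in\Z^2}\theta_{X,\mu}\frake_X,\qquad\theta_{X,\mu}=\frac{|Y|^2}{2\vr_2}\,e^{E},
\end{equation}
where, with $w=(X,Z)$,
\begin{equation}\label{E}
E=2\pi i\Big(\tau Q(X)-\frac{\tau\im(w\bar A)+\im(w\bar B)}{\vr_2}\Big)-\frac{\pi|Y|^2(\tau A+B)(\tau\bar A+\bar B)}{2v\vr_2^2}.
\end{equation}
Inserting $w=(X,Z_0)-\kappa\zeta A$ and \eqref{II}, we find
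\begin{equation}\label{E2}
e^E=e^{E_0}\,t^{\kappa\delta}\exp\Big(-\frac{\pi\kappa y\,|\tau A+B|^2}{v\vr_2}\Big),
\end{equation}
where $E_0$ is smooth in $t$ and independent of $\zeta$. Choose the representatives $X$ at bounded distance from a fixed complement of $U$. Since $U^\perp/U$ is positive definite,
\[
\re E_0\le-c\|X\|^2+O(1+|A|^2+|B|^2).
\]
The product of the other two factors in \eqref{E2} has absolute value
\[
\exp\Big(-\frac{\pi\kappa y}{2v\vr_2}\big(|\tau A+B|^2+|\bar\tau A+B|^2\big)\Big)\le e^{-cy(|A|^2+|B|^2)}.
\]

The terms of $\partial\theta$ and $\Theta$ are $e^E$ times polynomials in $X$ and $\mu$ of bounded degree. The coefficients of these polynomials, and their derivatives in $t,\bar t$, are bounded by powers of $y$. They do not depend on $x$. Indeed, for fixed $t$, a real shift $\zeta\mapsto\zeta+x$ has the same effect as $X\mapsto X-xNX$, and this only multiplies the Fourier transform by $e(\kappa\delta x)$.

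It follows that all but finitely many pairs $(A,B)$ together contribute $O(|t|^{k_P+1/2})$. The same bound holds for each pair with $\kappa\delta>k_P$. For any other pair, the sum over $X$ is $t^{\kappa\delta}O^*(e^{-cy})$ by \eqref{E2}, unless $\tau A+B=0$ at $t=0$. For $\tau\notin\Sigma_f$ this leaves only $A=B=0$, which gives $\Theta^P$ and $\theta^P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
A $2$-form that is smooth at $t=0$ is negligible, since $dt\wedge d\bar t=4\pi^2e^{-4\pi y}d\zeta\wedge d\bar\zeta$. This settles convergence at the poles in $M$. At a cusp we have $\Omega=-dd^c\log|Y|^2$. The form $\partial\log|Y|^2$ is $O^*(1/y)d\zeta$ in type III, and $\partial\log\vr_2+O^*(1/y)d\zeta$ in type II. So $\int^{reg}_Mf\Omega$ exists by Stokes' theorem.

To compute $\Theta^P$, apply $dd^c$ on $D$ to Lemma~\ref{ewald} and average over $X+U(\R)/U_\Z$. The logarithms are pluriharmonic off their divisors, and the oscillating terms have average zero. In type II we get
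\[
\Theta^P=\sum_{X\in K_P}dd^c\Big(\frac{|Y|^2}{2v\vr_2}+\frac{2\pi(X,Y)^2}{\vr_2}\Big)q^{Q(X)}\frake_X .
\]
By \eqref{II} this is smooth at $t=0$. In type III we get
\[
\Theta^P=\sum_{X\in K_P}dd^cg_X(Y)\,q^{Q(X)}\frake_X=\frac i{8\pi}\mathcal H(Y)[dZ,d\bar Z],
\]
where $\mathcal H$ is the corresponding sum of Hessians. By \eqref{dg} this sum converges like a theta series. It is homogeneous of degree $-1$, and $\mathcal H(Y)[\,\cdot\,,Y]=0$. Hence \eqref{III} gives
\[
\mathcal H(Y)[\,\cdot\,,\nu]=-y^{-1}\mathcal H(Y)[\,\cdot\,,\im Z_0]=O^*(y^{-2}).
\]
Modulo $\ell$, the vector $d\bar Z/d\bar\zeta-\nu$ is divisible by $\bar t=t^{-1}e^{-4\pi y}$, so its contribution is negligible. By Lemmas~\ref{circle} and \ref{kernel}, the integral of $f\Theta$ over $x$ is $O(y^{-2})\,dy$ in both types. Thus $I_\eps$ converges.

By \eqref{lower} and Stokes' theorem,
\begin{equation}\label{LI}
\calL I_\eps=\sum_P\frac1{2\pi i}\oint_{|t|=\eps}f\,\partial\theta .
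\end{equation}
At a cusp we may replace $\theta$ by $\theta^P$ in the limit. The coefficient of $q^{Q(X)}\frake_X$ in $\theta^P$ is $|Y|^2/(2\vr_2)$ in type II. In type III it is $vse^{-\pi(X,Y)^2/s^2}=-v^2\partial g_X/\partial v$, and \eqref{dg} shows that
\begin{equation}\label{Iminus}
I^-_P=\frac1{4\pi}\sum_{X\in K_P}\big(g_X'(\nu)[a]-2\pi\sigma_X(X,a)\big)q^{Q(X)}\frake_X .
\end{equation}
Using \eqref{homog} in type III, we obtain $\Res_P(f\partial\theta^P)=\calL I_P^-$ in both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
By Stokes' theorem on $\Delta$, the left side is
\[
-\lim_{\eps\to0}\int_\Delta F\cdot(\calL I_\eps-S)\,\frac{du\,dv}{v^2}.
\]
Insert \eqref{LI} and \eqref{poisson}. If the terms indexed as in \eqref{polar} are removed, the preceding proofs show that the rest of $\calL I_\eps$ tends to $S$ uniformly on $\Delta$. We are left with
\begin{equation}\label{left}
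-\sum_{P,X,\mu}\Res_P\Big(f\,\partial\int_\Delta F\,\theta_{X,\mu}\frac{du\,dv}{v^2}\Big)\frake_X .
\end{equation}
From \eqref{E} we read off that
\[
\theta_{X,\mu}=\calL\Pi,\qquad\Pi=\frac{\vr_2\,e^E}{\pi(\tau A+B)(\tau\bar A+\bar B)}.
\]
The only singularity of $\Pi$ in $\h$ is at $\tau_1$. There $A(\tau_1\bar A+\bar B)=2i\delta\vr_2$, and hence $e^E=e(\tau_1Q(X)-\delta w/A)$. For small $t$, the Cauchy--Pompeiu formula gives
\[
\int_\Delta F\,\theta_{X,\mu}\frac{du\,dv}{v^2}=\frac1\delta F(\tau_1)\,e\big(\tau_1Q(X)-\delta w/A\big)-\oint_{\partial\Delta}F\,\Pi\,d\tau .
\]
By \eqref{E2}, the last term and its image under $\partial$ are negligible, also after summation over $X$. The first term is holomorphic in $t$. Integration by parts in \eqref{left} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3}]
Let $P\in M$. The terms with $(X,Z(P))\ne0$ have a sum that is smooth near $P$, and they give $c_P$. Finitely many terms remain. For each of them $(e^{-2\pi vR}-1)\partial\log R$ is a smooth multiple of $\overline{(X,Z)}$, hence of $\bar t$, and does not affect the residue. These terms give $\bt_{f,P}$.

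Let $P$ be a cusp. By \eqref{far}, the vectors $X\notin U^\perp$ cause no singularities near $P$. Their contribution to $\partial\Xi_{h,m}$ is $O(e^{-cvy^2})d\zeta$ in type III and $O(e^{-cvy})d\zeta$ in type II, with $c>0$ independent of $m$ and $v$. For $v$ as assumed, they do not affect the residue. We apply Lemma~\ref{ewald} to the other vectors.

In type II there are finitely many cosets. For each, $\partial$ of the last sum in \eqref{ew2} is negligible. The term $\calN$ gives $\bt_{f,P}$, and $s^2/\vr_2$ gives $c_P$. A coset containing a flat vector has the further term $-\log(s^2/\vr_2)$. Its image under $\partial$ is $O^*(1/y)d\zeta$, which contributes nothing.

In type III, \eqref{ew1} gives the main term
\[
\sum_{X\in K_{P,h,m}}\big(g_X(Y)-2\pi\sigma_X(X,Y)\big)-\sum_{X\in K_{P,h,m}}\log|\Psi_X|^2 .
\]
For a coset containing a flat vector, $\log|\Psi_X|^2$ is replaced by $\log s^2$ plus a constant, which again contributes nothing. Since $Q(X)=m$ is fixed, all but finitely many $X$ satisfy $\sigma_X(X,Y)\gg|Y|\,\|X\|$ on a conical neighbourhood of $\nu$; here the norm is taken modulo $\ell$. Both sums therefore converge with all derivatives. For $0<r\le1$ we have
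\[
\frac{rb^2}{s^2}+\frac{\mu^2s^2}r\ge\frac{\mu^2s^2}{2r}+|\mu b| .
\]
So the last terms of \eqref{ew1} contribute $O(e^{-cy^2})d\zeta$ in total to $\partial\Xi_{h,m}$. The second sum above gives $\bt_{f,P}$. The first is smooth and homogeneous of degree one in $Y$, and it gives $c_P$ by \eqref{homog} and \eqref{Iminus}.

In both types, the singularities near $P$ lie among the zeros of finitely many non-zero functions holomorphic at $t=0$. They do not accumulate at $P$.
\end{proof}

\section{The Converse}

We now prove Theorem~\ref{thm2}. The vanishing of all $a_P(p(f))$ imposes finitely many linear conditions on $p$. Both ``if'' statements therefore follow from Theorem~\ref{thm1}. For the other direction we need two lemmas. The letter $K$ denotes a constant that may change from line to line.

\begin{lemma}\label{degree}
The numbers $\bt_{1,P}(h,m)$ are non-negative integers, and they vanish for $m<0$. Their sum over $P$ is $O((1+m)^K)$. If $F$ is holomorphic at $P$, then $\bt_{F,P}=F(P)\,\bt_{1,P}$.
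\end{lemma}

\begin{proof}
Only the bound is not immediate from the definitions. The form $I(\tau,1)$ is smooth on $\h$ and bounded as $v\to\infty$. Hence it is $O(v^{-1-n/2})$ as $v\to0$. Compute its $m$-th coefficient at $v=1/m$, and note that $c_P(h,m,1/m)$ and $r(h,m)$ grow at most polynomially.
\end{proof}

\begin{lemma}\label{zeros}
Let $\mathcal E$ be a finite-dimensional space of functions holomorphic near $|t|\le2$. There is an integer $d$ such that the following holds uniformly for $0\ne\psi=\sum\psi_it^i\in\mathcal E$.
\begin{enumerate}
\item[(i)] For some $r\in(1,2)$, the function $\psi$ has at most $d$ zeros in $|t|<r$, and $\psi'/\psi=O(1)$ on $|t|=r$.
\item[(ii)] If $\psi_0\ne0$, then
\[
\max\Big(1,\max_{1\le i\le d}|\psi_i/\psi_0|^{1/i}\Big)\asymp\max\Big(1,\max_{\psi(t)=0}|t|^{-1}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\psi$ in the unit sphere of $\mathcal E$. By compactness, one of finitely many radii $r$ satisfies $|\psi|\asymp1$ on $|t|=r$. This gives (i).

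Enlarge $d$ so that $\psi_0,\dots,\psi_d$ determine $\psi$. Then $|\psi_i|\ll\max_{l\le d}|\psi_l|$ for all $i$. If $\lambda$ is the left side of (ii), it follows that $|\psi_i/\psi_0|\le(K\lambda)^i$ for all $i$. So $\psi$ has no zero with $|t|<1/(2K\lambda)$.

Conversely, write $\psi=\psi_0\,\phi(t)\prod(1-t/t_l)$, where the $t_l$ are the zeros in $|t|<r$. These stay away from the circle $|t|=r$, so $|\phi|$ varies by a bounded factor on it. As $\phi$ has no zeros and $\phi(0)=1$, it is uniformly bounded. Cauchy's estimate for $\phi$ gives the other inequality.
\end{proof}

We will also use Tur\'an's second main theorem \cite{Tu} in the following form. Given $j_0$ and $b$, there is $c>0$ such that, for any collection of at most $b$ complex numbers $z_l$, some $j$ with $j_0<j\le j_0+b$ satisfies
\begin{equation}\label{turan}
\Big|\sum_lz_l^j\Big|\ge c\max_l|z_l|^j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
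Suppose that the set $\mathcal S$ of poles of $f$ in $M$ is non-empty, and that $G(\tau,p(f))$ is modular for all $p$ in a subspace $W$ of finite codimension.

\smallskip
\emph{Step 1: Reduction to sums near the poles.} The space $H^1(\bar M,\mathcal O)$ is finite-dimensional. After shrinking $W$ we can therefore write $p(f)=F_p+\tilde F_p$, linearly in $p$, such that $F_p$ is holomorphic at the cusps, while $\tilde F_p$ is holomorphic on $M$ with vanishing constant terms. By Theorem~\ref{thm1}, $G(\tau,F_p)$ is a meromorphic modular form. There is a $j_0$ such that $W$ contains a monic polynomial $p_j$ of each degree $j>j_0$.

Put $\bt_p(m)=\sum_h\bt_{F_p}(h,m)$. The product of $G(\tau,F_p)$ with a suitable non-zero holomorphic form of level one is a holomorphic modular form. Both holomorphic forms have coefficients of polynomial growth. Comparing coefficients gives, for $m\geq0$,
\begin{equation}\label{rec}
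|\bt_p(m)|\ll(1+m)^K\Big(1+\max_{m'<m}|\bt_p(m')|\Big),
\end{equation}
with constants depending on $p$.

Around the points $P\in\mathcal S$ choose disjoint coordinate discs $|t|\le2$ in $M$, on which $f$ is a constant multiple of $t^{-k_P}$. Apply Lemma~\ref{zeros} to the functions $\psi_X(t)=(X,Z(t))=\sum\psi_{X,i}t^i$. Let $\calX$ be the set of pairs $(P,X)\in\mathcal S\times L^\#$ for which $\psi_X(0)\neq0$ and $\psi_X$ has a zero in $|t|<1$. At such a zero the majorant equals $2Q(X)$, so $\|X\|^2\ll Q(X)$ on $\calX$. We claim that
\begin{equation}\label{local}
\bt_p(m)=\sum_{\substack{(P,X)\in\calX\\Q(X)=m}}\ \sum_{\substack{|t|<1\\ \psi_X(t)=0}}p(f(t))+O\big((1+m)^K\big),
\end{equation}
where zeros are counted with multiplicity.

Indeed, $F_p$ is bounded outside the unit discs, and $F_p-p(f)$ is bounded inside them. By Lemma~\ref{degree} it only remains to consider the non-flat $X$ with $\psi_X(0)=0$, of which there are polynomially many. With $r$ as in Lemma~\ref{zeros}, the total contribution of such an $X$ from $|t|<r$ is
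\[
\frac1{2\pi i}\oint_{|t|=r}F_p\,d\log\psi_X-\Res_P\big(F_p\,\partial\log|(Z,\bar Z)|\big)=O(1).
\]
This proves \eqref{local}.

For $\psi_X(0)\ne0$ put
\[
\lambda(P,X)=\max\Big(1,\max_{1\le i\le d}|\psi_{X,i}/\psi_{X,0}|^{k_P/i}\Big).
\]
By Lemma~\ref{zeros}, a pair with sufficiently large $\lambda(P,X)$ lies in $\calX$. On $\calX$, the number $\lambda(P,X)$ is comparable to the largest value of $|f|$ at a zero of $\psi_X$. Let $\lambda(m)$ be the maximum of $\lambda(P,X)$ over the pairs in $\calX$ with $Q(X)\le m$, or $1$ if there are none.

\smallskip
\emph{Step 2: The function $\lambda(m)$ grows at most polynomially.} Let $T$ be large. Any $n+3$ vectors $X_l\in L^\#$ of norm $O(\sqrt T)$ satisfy a non-trivial linear relation with integer coefficients $O(T^{n+2})$. Hence no linear form $\chi$ satisfies $|\chi(X_l)|>T^{n+3}|\chi(X_{l+1})|>0$ for all $l$. So the finite values of $\log|\chi|$ on such vectors are covered by $n+2$ intervals of length $(n+3)\log T$. We apply this to the forms $X\mapsto\psi_{X,i}$. It shows that the values $\log\lambda(m)$, $m\le T$, lie in a bounded number of intervals of length $O(\log T)$.

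Suppose that $\lambda$ is not polynomially bounded. Then for every $C$ there are arbitrarily large $T$ and indices $m\le T$ such that
\begin{equation}\label{jump}
\lambda_1:=\lambda(m)\ge T^C\lambda_0,\qquad\text{where }\lambda_0:=\max_{m'<m}\lambda(m').
\end{equation}
Call a pair $(P,X)\in\calX$ with $Q(X)=m$ \emph{large} if $\lambda(P,X)>T^{k_P}\lambda_0$. We claim that each $P$ occurs in at most $4^{n+2}$ large pairs.

Otherwise there are large pairs $(P,X)\ne(P,X')$ with $X\equiv X'$ modulo $4L^\#$. We may assume $|\psi_{X,0}|\ge|\psi_{X',0}|$. Both numbers are $O(T^{-1/2})$. So $R(X'-X,z(P))$ is small, while the majorant of $X'-X$ is bounded below. Hence $Q(X'-X)>0$, and the vectors
\[
X_l=X+\tfrac l4(X'-X)\in L^\#,\qquad l=1,2,3,
\]
satisfy $Q(X_l)<m$. They also satisfy $|\psi_{X_l,0}|\le|\psi_{X,0}|$. Let $i$ be an index realizing $\lambda(P,X)$. Both $\psi_{X_l,0}$ and $\psi_{X_l,i}$ are affine functions of $l$. Therefore $\psi_{X_l,0}=0$ for at most one $l$, and $|\psi_{X_l,i}|<|\psi_{X,i}|/5$ for at most one $l$. For a remaining $l$ we get
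\[
\lambda(P,X_l)\ge5^{-k_P}\lambda(P,X)>(T/5)^{k_P}\lambda_0 .
\]
This contradicts the definition of $\lambda_0$, and the claim follows.

The large pairs thus account for at most $b=4^{n+2}d\,|\mathcal S|$ zeros in \eqref{local}. This number does not depend on $C$. We only use the polynomials $p_j$ with $j_0<j\le j_0+b$, so $K$ can be taken independent of $C$ as well. For these, the pairs that are not large contribute $O(T^K\lambda_0^j)$. Let $z_l$ be the values of $f$ at the zeros belonging to large pairs. Then $\sum p_j(z_l)=\sum z_l^j+O(\lambda_1^{j-1})$. If $C$ and $T$ are large, \eqref{turan} and \eqref{jump} give a $j$ with
\[
|\bt_{p_j}(m)|\gg\lambda_1^j\ge T^C\lambda_0^j .
\]
On the other hand, \eqref{rec} and \eqref{local} for $m'<m$ give $|\bt_{p_j}(m)|\ll T^K\lambda_0^j$. For $C>K$ this is a contradiction.

\smallskip
\emph{Step 3: A dimension count.} By Step 2 and \eqref{local}, the coefficients $\bt_p(m)$ have polynomial growth. So $\sum\bt_p(m)q^m$ is a holomorphic modular form of fixed weight and level. Hence the functionals $p\mapsto\bt_p(m)$ on $W$ span a finite-dimensional space.

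Let $\alpha_m$ be a meromorphic differential on $\bar M$ with at most simple poles and with residue $\sum_h\bt_{1,P}(h,m)$ at each $P\notin\mathcal S$. On the disc around $P\in\mathcal S$ put
\[
\omega_{m,P}=\alpha_m-\sum d\log\psi_X,
\]
where the sum runs over the non-flat $X$ with $Q(X)=m$ and $\psi_X(0)=0$. The residue theorem for $F_p\alpha_m$ gives
\[
\bt_p(m)\equiv-\sum_{P\in\mathcal S}\Res_P\big(p(f)\,\omega_{m,P}\big)=-\Res_\infty(p\,\omega_m).
\]
The congruence is taken modulo the finitely many functionals
\[
\tilde F_p(P),\qquad\Res_P(F_p\,\partial\log|(Z,\bar Z)|),\qquad\int^{reg}_MF_p\Omega,
\]
and $\omega_m=\sum_{P\in\mathcal S}f_*\omega_{m,P}$. The differential $\omega_m$ is meromorphic on a fixed neighbourhood of $\infty\in\mathbb P^1$, with at most a simple pole at $\infty$. It is determined by the numbers $\Res_\infty(p\,\omega_m)$, $p\in\C[x]$. As $W$ has finite codimension, the $\omega_m$ span a finite-dimensional space. In particular their poles do not accumulate at $\infty$.

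The finite poles of $\omega_m$ are the values of $f$ at the zeros occurring in \eqref{local}. There is no cancellation, because all the residues are positive. It remains to see that these zeros, for varying $m$, accumulate at $P$. For small $t_0\ne0$ we have $z(t_0)\ne z(0)$. So some $X\in V(\R)$ satisfies $\psi_X(t_0)=0$ and $\psi_X(0)\ne0$. By Hurwitz's theorem, every nearby rational $X$ has $\psi_X(0)\ne0$ and a zero close to $t_0$. A multiple of it lies in $L^\#$. This contradiction proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
By (i) we may assume that $f$ is holomorphic on $M$. Suppose that $f$ has a pole at a cusp of type II. We show that, for infinitely many $j$, the series $G(\tau,p(f))$ has a pole in $\h$ for every monic $p$ of degree $j$. This suffices, since a subspace of finite codimension contains polynomials of all large degrees.

At each pole $P$ of type II write $f=\gamma_Pt^{-k_P}+\cdots$ and $e_P=k_P/\kappa_P$. Choose $\ell,\ell'$ so that $\vr_P(0)$ lies in the standard fundamental domain. Then $|A|\ge1$ at $t=0$ whenever $A\ne0$. Among the points $e_P\vr_P(0)$, let $\tau_*$ be one with maximal imaginary part.

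Consider \eqref{polar} for $p(f)$ at $\tau_0=j\tau_*$. We have $\im\tau_1=\delta\vr_2/|A|^2$ and $\delta\le je_P$. So only terms with $e_P\im\vr_P(0)=\im\tau_*$, $|A|=1$ and $\delta=je_P$ can occur. There are finitely many such pairs $(P,A)$. A pair occurs exactly when $j\tau_*A\in\Z+\vr_P(0)\Z$. Hence there is a $j_1$ such that the set of pairs occurring for $j=j_1l$ is non-empty and independent of $l\geq1$.

For these $j$ the pole is at most simple, and the components of its residue add up to
\[
-\frac1{2\pi i}\sum_{P,X}\kappa_P\,z_{P,X}^{\,l},\qquad z_{P,X}=\gamma_P^{j_1}e\Big(j_1\tau_*Q(X)-j_1e_P\frac{(X,Z_0(0))}{A}\Big).
\]
The numbers $z_{P,X}$ are non-zero and absolutely summable, and $\kappa_P>0$. The generating function of these power sums is $\sum\kappa_Pz_{P,X}x/(1-z_{P,X}x)$. It has poles, so it is not a polynomial. Hence the residue is non-zero for infinitely many $l$.
\end{proof}

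\section{Examples}

\subsection{Modular curves}
In the notation of \cite{BF}, let $V$ be the space of traceless $2\times2$ matrices with $Q=d\det$. The only flat vector is $0$, and $\Omega$ is $\frac1{2\pi}$ times the hyperbolic area form. Consider the cusp $\infty$, of width $\alpha$, with $\ell=\kzxz0\beta00$ and $f=\sum a(l)e(lz)$. For $X=\kzxz mr0{-m}$ we have $(X,Z)=(2mz+r)/\beta$. If $m>0$, then
\[
\Res_P(f\,d\log\Psi_X)=-\frac{2m\alpha}\beta\sum_{j\ge1}a(-2mj/\beta)\,e(jr/\beta).
\]
Moreover $|\nu|=\frac\alpha\beta\sqrt{2/d}$ and $a_P(f)=a(0)\nu$, so that
\[
I_P^-=\frac{a(0)\,\alpha}{4\pi\beta\sqrt{vd}}\sum_{X\in K_P}\Big(\int_1^\infty e^{-4\pi vdm^2s}\frac{ds}{s^{3/2}}\Big)q^{-dm^2}\frake_X .
\]
The other cusps are treated in the same way. Theorem~\ref{MAIN} thus gives \cite[Theorem 4.5]{BF}, with the negative coefficients in the form of \cite[Proposition 4.7]{BF}.

\subsection{Two families of elliptic curves}
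Let $L$ be the even unimodular lattice of signature $(2,2)$, so that $D=\h\times\h$. Any curve in the plane with coordinates $J_1=J(z_1)$, $J_2=J(z_2)$ carries a variation. Its Noether--Lefschetz divisor of index $m$ is twice the divisor of the polynomial $\Phi_m(J_1,J_2)$ describing all isogenies of degree $m$. The horizontal line $J_2=J(\vr)$, with $f=J_1$, gives \eqref{akn}.

The hyperbola $(J_1,J_2)=(s,c/s)$, $c\neq0$, has two cusps of type II. They do not contribute to the traces of positive index. Put $H=-\frac1{2\pi i}J'/J$, let $T_2$ be the Hecke operator in weight $2$, and let $E_2=1-24q-\cdots$ be the Eisenstein series. There is no non-zero holomorphic modular form of weight $2$ and level one. So $G$ is determined by its polar parts and by the constant terms of $f$, and we find
\[
\tfrac12G(\tau,s)=H,\qquad\tfrac12G(\tau,s^2)=H|T_2+2c\,H/J-16407\,E_2 .
\]
For $m>0$, the $m$-th coefficients are the sum and the sum of the squares of the roots of $\Phi_m(s,c/s)$. The double pole of $H/J$ comes from the dependence of $\vr$ on $t$.

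The line $(J_1,J_2)=(s,\alpha s+\beta)$, with $\alpha\neq0$ not a root of unity, has one cusp, of type III. For $f=s$ its local traces have the generating series
\[
-2\sum_{b\in\Z}\alpha^bq^{b(b+1)}+\frac\beta\alpha\sum_{b>0}b\,\frac{\alpha^b+1}{\alpha^b-1}\,q^{b^2}.
\]
If $\beta=0$, then $a_P(s)=0$ and hence $G(\tau,s)=0$. The roots of $\Phi_m(s,\alpha s)$ therefore add up to $\alpha^b+\alpha^{-b-1}$ if $m=b(b+1)$, and to $0$ otherwise. If $\beta\ne0$ and $\alpha$ is approximated sufficiently well by roots of unity, the second sum diverges for all $\tau$. Since $G(\tau,s)$ converges, the series of the sums of the roots must then diverge too. The terms at the cusps are thus needed even for convergence.

\section{Extensions}

Theorem~\ref{MAIN} extends to harmonic functions, which covers \cite[Theorem 7.8]{BF}. Let $f$ be harmonic outside a finite subset of $\bar M$. Assume that near each $P$ we have $f=f^+_P+f^-_P$, where $f_P^+$ is meromorphic and $f^-_P$ is antiholomorphic with $f^-_P(P)=0$.

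\begin{theorem}
Theorem~\ref{MAIN} holds for $f$, with $f^+_P$ in place of $f$ in the pole order and in all residues at $P$.
\end{theorem}

\begin{proof}
For $\Phi=\theta$ and $\Phi=\Xi_{h,m}$, apply Stokes' theorem to
\[
2\pi i\,f\,dd^c\Phi=d\big(f\,\partial\Phi+\Phi\,\bar\partial f\big).
\]
Near $P$, the function $\Phi$ and the coefficients of $\partial\Phi$ and $\Theta$ in the coordinate $\zeta$ are bounded by powers of $y$, locally uniformly for $\tau\in\h$. Both $f_P^-$ and $\bar\partial f/d\bar\zeta$ are $O(|t|)$. Hence $f_P^-\Theta$ is integrable near $P$, and the additional boundary integrals tend to zero. The remaining terms are those computed in Section~5 for $f_P^+$.
\end{proof}

\begin{thebibliography}{AKN}

\bibitem[AE]{AE} C.~Alfes and S.~Ehlen, \emph{Twisted traces of CM values of weak Maass forms}, J. Number Theory \textbf{133} (2013).

\bibitem[AS]{AS} C.~Alfes-Neumann and M.~Schwagenscheidt, \emph{Traces of reciprocal singular moduli}, arXiv:1905.07944.

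\bibitem[AKN]{AKN} T.~Asai, M.~Kaneko and H.~Ninomiya, \emph{Zeros of certain modular functions and an application}, Comment. Math. Univ. St. Pauli \textbf{46} (1997).

\bibitem[BK]{BK} R.~Berndt and U.~K\"uhn, \emph{On Kudla's Green function for signature $(2,2)$, part I}, arXiv:1205.6417.

\bibitem[Bo1]{Bo1} R.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998).

\bibitem[Bo2]{Bo2} R.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999).

\bibitem[BF1]{BF1} J.~H.~Bruinier and J.~Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004).

\bibitem[BF2]{BF} J.~H.~Bruinier and J.~Funke, \emph{Traces of CM values of modular functions}, J. Reine Angew. Math. \textbf{594} (2006); arXiv:math/0408406.

\bibitem[BL]{BL} J.~H.~Bruinier and Y.~Li, \emph{Heegner divisors in generalized Jacobians and traces of singular moduli}, arXiv:1508.07112.

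\bibitem[BZ]{BZ} J.~H.~Bruinier and S.~Zemel, \emph{Special cycles on toroidal compactifications of orthogonal Shimura varieties}, arXiv:1912.11825.

\bibitem[EGT]{EGT} P.~Engel, F.~Greer and S.~Tayou, \emph{Mixed mock modularity of special divisors}, arXiv:2301.05982.

\bibitem[Fu]{Fu} J.~Funke, \emph{Heegner divisors and nonholomorphic modular forms}, Compositio Math. \textbf{133} (2002).

\bibitem[Ga]{Ga} L.~E.~Garc\'ia, \emph{Kudla--Millson forms and one-variable degenerations of Hodge structure}, arXiv:2301.08733.

\bibitem[Ho]{Ho} B.~Howard, \emph{Complex multiplication cycles and Kudla--Rapoport divisors II}, arXiv:1303.0547.

\bibitem[Ku1]{Ku1} S.~Kudla, \emph{Central derivatives of Eisenstein series and height pairings}, Ann. of Math. \textbf{146} (1997).

\bibitem[Ku2]{Ku2} S.~Kudla, \emph{Another product for a Borcherds form}, Contemp. Math. \textbf{664} (2016).

\bibitem[KM]{KM} S.~Kudla and J.~Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990).

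\bibitem[MP]{MP} D.~Maulik and R.~Pandharipande, \emph{Gromov--Witten theory and Noether--Lefschetz theory}, arXiv:0705.1653.

\bibitem[Sch]{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[Tu]{Tu} P.~Tur\'an, \emph{On a new method of analysis and its applications}, Wiley, 1984.

\bibitem[Za]{Za} D.~Zagier, \emph{Traces of singular moduli}, in: Motives, polylogarithms and Hodge theory, Part I, International Press, 2002.

\end{thebibliography}

\end{document}
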